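\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\B{\mathcal{B}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\ep{\varepsilon}
\newcommand{\Mat}[4]{\begin{pmatrix}#1 & #2 \\ #3 & #4\end{pmatrix}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\title{On a theorem of Andersen and Duke}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersen and Duke proved that, for a strongly symmetric norm on $\R^2$, the irrationals for which Minkowski's approximation theorem can be improved form an uncountable set of measure zero. We give a short elementary proof that applies to every norm. The statement about measure comes from one matrix identity and the Lebesgue density theorem. Uncountability comes from the triangle inequality, applied to two nearby critical lattices. We also derive their sharp bounds for the amount of improvement, using only regular continued fractions.
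\end{abstract}

\maketitle

\section{Introduction}

Dirichlet's theorem of 1842 says that for $\alpha\in\R$ and $Q\in\Z^+$ the inequalities
\[
1\leq q\leq Q,\qquad |p-q\alpha|<Q^{-1}
\]
have a solution in integers. The theorem \emph{can be improved} for $\alpha$ if, for some $c<1$ and all large $Q$, this remains true with $cQ^{-1}$ in place of $Q^{-1}$. Recall that an irrational is \emph{badly approximable} exactly when the partial quotients of its regular continued fraction are bounded.

\begin{theorem*}[Davenport--Schmidt \cite{DS}]
Dirichlet's theorem can be improved for an irrational $\alpha$ if and only if $\alpha$ is badly approximable.
\end{theorem*}

In particular these irrationals form an uncountable null set. Andersen and Duke \cite{AD} showed that this consequence survives when the sup-norm, which is implicit in Dirichlet's inequalities, is replaced by other norms, although the description by partial quotients need not. The purpose of this paper is to give a simpler proof of their result.

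\section{Improvement with respect to a norm}

Fix a norm $F$ on $\R^2$ with open unit ball $\B$, and put $F_t(x,y)=F(t^{-1}x,ty)$ for $t>0$. Among the parallelograms $0,P,P+P',P'$ whose three nonzero vertices have norm one, let $\Delta$ be the least area. For $\alpha\in\R$ set
\begin{equation}\label{def}
\delta_F(\alpha)=\Delta\,\limsup_{t\to\infty}\ \min_{p\in\Z,\ q\in\Z^+}F_t^2(q,p-\alpha q).
\end{equation}
Minkowski's approximation theorem gives $\delta_F(\alpha)\leq1$, and it \emph{can be improved} for $\alpha$ if $\delta_F(\alpha)<1$. As in \cite{AD}, the norm is called \emph{strongly symmetric} if $F(x,y)=F(|x|,|y|)$ and $F(1,0)=F(0,1)=1$.

For strongly symmetric norms the following is Theorem 1 of \cite{AD}. The extension to all norms is due to Kleinbock and Rao \cite{KR}.

\begin{theorem}\label{main}
Let $F$ be any norm on $\R^2$. The irrationals $\alpha$ with $\delta_F(\alpha)<1$ form an uncountable set of Lebesgue measure zero.
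\end{theorem}

The uncountable family that we find is easy to describe. If $N$ is large enough in terms of $F$, then $\delta_F(\alpha)<1$ for every
\begin{equation}\label{family}
\alpha=\frac{-1}{a_1+}\;\frac{-1}{a_2+}\;\frac{-1}{a_3+}\cdots,\qquad a_n\in\{N+1,N+2\}.
\end{equation}

Andersen and Duke also determined how small $\delta_F(\alpha)$ can be. The next three results are their Theorems 2, 3 and 4, the first of them stated here without symmetry. They are not needed for Theorem \ref{main}. We include them to show that they too can be proved directly.

\begin{theorem}\label{half}
The bound $\delta_F(\alpha)\geq\frac12$ holds for all norms $F$ and all irrational $\alpha$.
\end{theorem}

\begin{theorem}\label{well}
If $F$ is strongly symmetric, the minimum of $\delta_F$ over the irrationals that are not badly approximable equals $\Delta$.
\end{theorem}

Write $\Delta_p$ and $\delta_p$ when $F$ is the $p$-norm, and let $\beta=\frac12(\sqrt5-1)$.

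\begin{theorem}\label{pnorm}
For $1\leq p\leq2$ the minimum of $\delta_p$ over all irrationals equals $\Delta_p$. For $2<p\leq\infty$ it equals
\[
\delta_p(\beta)=\tfrac1{10}(5+\sqrt5)\,\Delta_p\,(1+\beta^p)^{2/p},
\]
where the last factor is read as $1$ if $p=\infty$.
\end{theorem}

\subsubsection*{Remarks:}
The proof of Theorem \ref{main} in \cite{AD} attaches a semi-regular continued fraction to the norm, shows that it is an $\mathcal S$-expansion, identifies the domain of its natural extension and applies the ergodic theory of such expansions. Kleinbock and Rao \cite[Theorems 3.1 and 1.3]{KR} deduce measure zero from Moore's ergodicity theorem. In place of uncountability they prove the stronger property of being absolute winning, which we do not recover. For that they combine Mahler's theory of irreducible convex domains, a transversality computation and a theorem of An, Guan and Kleinbock \cite{AGK}.

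Our proof uses no ergodic theory, no description of the set of critical lattices and no division into cases according to the norm. Beyond the classical interpretation of $\Delta$ recalled in \S\ref{GN}, which all of these proofs share, it needs only Dirichlet's theorem and the Lebesgue density theorem.

Some of the ideas have a history. The measure zero statement reflects the density of almost every trajectory, which goes back to Artin \cite{Art} for modular geodesics and was proved through the geometry of numbers by Schmidt \cite{Sch0}, following \cite{DS2}. Finding a gap near each rational and then applying the density theorem is a standard method. What we add is the reduction to the single identity (\ref{identity}). Large partial quotients are already the source of uncountability in \cite{AD}, where the sup-norm has to be treated separately. The step that seems to be new is Lemma \ref{positive}, together with the choice of signs in (\ref{family}). It takes the place of the transversality in \cite{KR}.

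\medskip
After fixing notation in \S\ref{GN}, we prove the two halves of Theorem \ref{main} in \S\ref{null} and \S\ref{many}. Theorems \ref{half}--\ref{pnorm} are proved in \S\ref{small}, with the help of one lemma about norms that is placed in an appendix.

\section{Geometry of numbers}\label{GN}

Vectors are rows, and $G=\SL(2,\R)$. For $g\in\GL(2,\R)$ let
\[
\lambda(g)=\min_{z\in\Z^2\setminus\{0\}}F(zg)\qquad\text{and}\qquad f(g)=\Delta\,\lambda(g)^2.
\]
Both depend only on the lattice spanned by the rows of $g$. By a classical theorem going back to Minkowski \cite[\S V.8.3]{Cas}, $\Delta$ is the smallest determinant of a lattice having no nonzero point in $\B$. This is often taken as the definition of $\Delta$. After scaling, it says that
\begin{equation}\label{mink}
f(g)\leq|\det g|,
\end{equation}
with equality for some $g\in G$. We call $g\in G$ \emph{critical} if $f(g)=1$.

The next fact is standard (see \cite[Lemma 3.4.2]{Mar} for the Euclidean case).

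\begin{lemma}\label{local}
Let $h\in\GL(2,\R)$ and let $M$ be the finite set of $z\in\Z^2$ with $F(zh)=\lambda(h)$. Then $\lambda(g)=\min_{z\in M}F(zg)$ for all $g$ near $h$. In particular $f$ is continuous.
\end{lemma}

\begin{proof}
By discreteness there is a $C>1$ with $F(zh)\geq C\lambda(h)$ for all nonzero $z\in\Z^2\setminus M$. As $g\to h$, the ratio $F(zg)/F(zh)$ tends to $1$ uniformly in $z\neq0$.
\end{proof}

Let $L_\alpha$ be the lattice of points $(q,p-\alpha q)$ with $p,q\in\Z$. Its image under the stretch $(x,y)\mapsto(t^{-1}x,ty)$ is spanned by the rows of
\[
g_{\alpha,t}=\Mat{t^{-1}}{-\alpha t}{0}{t}.
\]
By (\ref{mink}), a point with $q=0$ cannot be shortest once $t$ is large. Since $F$ is even, (\ref{def}) becomes
\begin{equation}\label{limsup}
\delta_F(\alpha)=\limsup_{t\to\infty}f(g_{\alpha,t}).
\end{equation}

\section{The value of $\delta_F(\alpha)$ for almost all $\alpha$}\label{null}

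Next to every rational there is a sizeable interval of numbers whose lattices become almost critical.

\begin{lemma}\label{gap}
For each $c<1$ there are $s,\kappa>0$ with the following property. For every reduced fraction $p/q$ with $q>0$, the interval $[p/q-q^{-2},\,p/q]$ has a subinterval of length at least $\kappa q^{-2}$, each point $\alpha$ of which satisfies $f(g_{\alpha,t})>c$ for some $t\geq sq$.
\end{lemma}

\begin{proof}
Matrices with rational entries are dense in $G$, so one of them has $f>c$. Its lattice contains a primitive vector $(0,s)$ with $s>0$, which can be completed to a basis by a vector $(s^{-1},-s\theta_0)$ with $0\leq\theta_0<1$. Put
\[
h(\theta,\ep)=\Mat{(1-\ep\theta)/s}{-s\theta}{\ep/s}{s}.
\]
Then $f(h(\theta_0,0))>c$. By continuity there are an interval $J\subset[0,1]$ of length $|J|>0$ and a $k\in\Z^+$ such that $f(h(\theta,\ep))>c$ whenever $\theta\in J$ and $0\leq\ep\leq1/k$.

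Given $p/q$, choose integers $p',q'$ with $pq'-p'q=1$ and $kq\leq q'<(k+1)q$. For $\theta\in J$ let
\[
r=q\theta+q'\in[kq,(k+2)q]\qquad\text{and}\qquad \alpha=\frac{p\theta+p'}{r}=\frac pq-\frac1{qr}.
\]
Then $p-\alpha q=1/r$ and $p'-\alpha q'=-\theta/r$, so that
\begin{equation}\label{identity}
\Mat{q'}{p'}{q}{p}g_{\alpha,sr}=h(\theta,q/r).
\end{equation}
The first factor lies in $\SL(2,\Z)$, and hence $f(g_{\alpha,t})>c$ for $t=sr\geq sq$. Since $d\alpha/d\theta=r^{-2}$, these $\alpha$ fill an interval of the required kind, with $\kappa=|J|/(k+2)^2$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}: measure zero}
Fix $c<1$ and $T>0$, and let $E$ be the closed set of all $\alpha$ such that $f(g_{\alpha,t})\leq c$ for every $t\geq T$. By Dirichlet's theorem, any irrational $\xi$ satisfies $|\xi-p/q|<q^{-2}$ for reduced fractions with arbitrarily large $q$. Once $sq\geq T$, Lemma \ref{gap} shows that a proportion at least $\kappa/4$ of the interval $[\xi-2q^{-2},\xi+2q^{-2}]$ lies outside $E$. Thus no irrational is a point of density of $E$, and $E$ is null by the Lebesgue density theorem. By (\ref{limsup}), countably many such sets $E$ cover all $\alpha$ with $\delta_F(\alpha)<1$.\qed

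\section{An uncountable family}\label{many}

The idea of the following lemma is to extrapolate linearly from one critical matrix through a nearby one. By convexity this creates no shorter vector, so it cannot decrease the determinant.

\begin{lemma}\label{positive}
There is an $\eta>0$ such that no matrix $g=\mat{x}{y}{x'}{y'}\in G$ with positive entries and $x',y\leq\eta$ is critical.
\end{lemma}

\begin{proof}
Otherwise we can let $g$ run through a sequence of critical matrices with positive entries and $x',y\to0$. Both rows have norm at least $\Delta^{-1/2}$, so $x$ and $y'$ stay away from zero. Also $xy'=1+x'y\to1$. Hence, along a subsequence, $g$ tends to a matrix $h=\mat{a}{0}{0}{1/a}$ with $a>0$, which is critical by continuity.

The matrix $2g-h$ tends to $h$ as well. If $z\in\Z^2$ has $F(zh)=\lambda(h)=\Delta^{-1/2}$, then
\[
F\big(z(2g-h)\big)\geq2F(zg)-F(zh)\geq\Delta^{-1/2}.
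\]
So Lemma \ref{local} gives $f(2g-h)\geq1$ far enough along the sequence. But $xy'>1$, so eventually
\[
0<\det(2g-h)=5-2(x/a+ay')\leq5-4\sqrt{xy'}<1.
\]
This contradicts (\ref{mink}).
\end{proof}

\subsection*{Proof of Theorem \ref{main}: uncountability}
Fix an integer $N\geq1+\eta^{-2}$ and put $I=[N,N+2]$. Let $K$ be the set of matrices $\mat{x}{y}{x'}{y'}\in G$ with positive entries such that
\[
x/x'\in I,\qquad y'/y\in I,\qquad y\leq\eta\leq y'.
\]
On $K$ both $y$ and $y'$ lie between $\eta/(N+2)$ and $(N+2)\eta$, and $1/x'=(x/x')y'-y$ lies between $(N-1)\eta$ and $(N+2)^2\eta$. Thus $K$ is compact and $x'\leq\eta$ on $K$. By Lemma \ref{positive} there is a $c<1$ such that $f\leq c$ on $K$.

Take any sequence $a_n\in\{N+1,N+2\}$. The maps $\rho\mapsto a_n-1/\rho$ send $I$ into itself and contract distances by a factor of at least $4$. So there are $\rho_n\in I$ with $\rho_n=a_n-1/\rho_{n+1}$ for all $n\geq1$, and $\alpha=-1/\rho_1$ is the number (\ref{family}). It determines the sequence, because $a_n=\lceil\rho_n\rceil$. We therefore obtain uncountably many $\alpha$.

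Define points $P_n=(x_n,y_n)$ by
\[
P_{-1}=(0,1),\qquad P_0=(1,-\alpha),\qquad P_n=a_nP_{n-1}-P_{n-2}\quad(n\geq1).
\]
By induction, $P_n,P_{n-1}$ is a basis of $L_\alpha$ with determinant $+1$, and for $n\geq1$
\[
y_{n-1}/y_n=\rho_{n+1}\in I,\qquad x_n/x_{n-1}=a_n-x_{n-2}/x_{n-1}\in I.
\]
In particular $x_n,y_n>0$ for $n\geq0$ and $y_n\to0$, so $\alpha$ is irrational. For each $t\geq\eta/y_0$ there is an $n\geq1$ with $ty_n\leq\eta\leq ty_{n-1}$. Then the matrix
\[
\Mat{x_n/t}{ty_n}{x_{n-1}/t}{ty_{n-1}}
\]
belongs to $K$ and has the same lattice as $g_{\alpha,t}$. Hence $\delta_F(\alpha)\leq c<1$ by (\ref{limsup}). Theorem \ref{main} is proved.\qed

\section{Small values of $\delta_F(\alpha)$}\label{small}

Throughout this section $\alpha$ is irrational. For Theorem \ref{half} we use the area estimate of \cite{AD}, with connectedness in place of the algorithm used there.

\subsection*{Proof of Theorem \ref{half}}
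Fix $T>0$. For each pair $\pm P$ of nonzero points of $L_\alpha$, consider the closed set of $t\geq T$ at which $F_t(P)=\lambda(g_{\alpha,t})$. It is bounded, by (\ref{mink}) and because $F_t(P)\to\infty$. These sets cover $[T,\infty)$, and only finitely many of them meet any bounded interval. By connectedness two of them intersect. So for some $t\geq T$ there are two linearly independent shortest points $P,P'$ for $F_t$. The parallelogram with vertices $\pm P,\pm P'$ has area at least $2$ and lies in the closed $F_t$-ball of radius $\lambda(g_{\alpha,t})$. Minkowski's convex body theorem gives $\operatorname{area}\B\leq4\Delta$, and so
\[
2\leq\lambda(g_{\alpha,t})^2\operatorname{area}\B\leq4f(g_{\alpha,t}).
\]
Since $T$ is arbitrary, $\delta_F(\alpha)\geq\frac12$.\qed

\medskip
From now on $F$ is strongly symmetric. Let $b_n$ be the partial quotients and $p_n/q_n$ the convergents of the regular continued fraction of $\alpha$. Put
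\[
Q_n=(q_n,p_n-\alpha q_n),\qquad e_n=|p_n-\alpha q_n|,\qquad u_n=\frac{e_n}{e_{n-1}},\qquad v_n=\frac{q_{n-1}}{q_n}.
\]
We use the following standard facts, for $n\geq1$ (see \cite[Ch.~I]{Sch1}). The points $Q_n,Q_{n-1}$ form a basis of $L_\alpha$, and their second coordinates have opposite signs. Moreover $u_n,v_n\in[0,1]$ and
\begin{equation}\label{cf}
q_ne_{n-1}+q_{n-1}e_n=1,\qquad u_n=\frac1{b_{n+1}+u_{n+1}},\qquad v_{n+1}=\frac1{b_{n+1}+v_n}.
\end{equation}
Write $w_n=q_ne_{n-1}=(1+u_nv_n)^{-1}\in[\frac12,1]$. Two inequalities will replace the exact formula for $\delta_F$ found in \cite{AD}.

\begin{lemma}\label{upper}
We have $\delta_F(\alpha)\leq\Delta\limsup_{n\to\infty}w_n\max\{F^2(1,u_n),F^2(v_n,1)\}$.
\end{lemma}

\begin{proof}
The numbers $\tau_n=(q_n/e_{n-1})^{1/2}$ increase to infinity, and
\[
F_{\tau_n}^2(Q_n)=w_nF^2(1,u_n),\qquad F_{\tau_{n+1}}^2(Q_n)=w_{n+1}F^2(v_{n+1},1).
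\]
By Lemma \ref{norm}, the maximum of $F_t(Q_n)$ on $[\tau_n,\tau_{n+1}]$ is attained at an endpoint.
\end{proof}

\begin{lemma}\label{lower}
For each $n\geq1$ there is a $t\geq q_n$ with
\[
\lambda(g_{\alpha,t})^2\geq\min\{1,\,F_t(Q_n)F_t(Q_{n-1})\}.
\]
\end{lemma}

\begin{proof}
Let $q_n\leq t\leq1/e_{n-1}$ and $(x,y)=jQ_n+kQ_{n-1}$ with $j,k\in\Z$. By (\ref{cf}),
\[
|x|/t\geq(q_n+q_{n-1})e_{n-1}\geq1\ \text{ if }jk>0,\qquad t|y|\geq q_n(e_n+e_{n-1})\geq1\ \text{ if }jk<0.
\]
Put $A(t)=\min\{1,F_t(Q_n)\}$ and $A'(t)=\min\{1,F_t(Q_{n-1})\}$. Since $F$ dominates the sup-norm by Lemma \ref{norm}, we get $\lambda(g_{\alpha,t})\geq\min\{A(t),A'(t)\}$. For the same reason $A(q_n)=1$ and $A'(1/e_{n-1})=1$. Hence $A(t)=A'(t)$ for some $t$ in our range. At this $t$, either both equal $1$, or both equal $F_t(Q_n)=F_t(Q_{n-1})$.
\end{proof}

\subsection*{Proof of Theorem \ref{well}}
We have $F_t(Q_n)F_t(Q_{n-1})\geq(q_n/t)(te_{n-1})=w_n$. If the $b_n$ are unbounded then $\limsup w_n=1$, so $\delta_F(\alpha)\geq\Delta$ by Lemma \ref{lower}. If $b_n\to\infty$ then $u_n,v_n\to0$, and Lemma \ref{upper} shows that equality holds.\qed

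\subsection*{Proof of Theorem \ref{pnorm}}
For $p<\infty$ let $\phi(w)=\big(w^{p/2}+(1-w)^{p/2}\big)^{2/p}$. The Cauchy--Schwarz inequality and (\ref{cf}) give, for every $t$,
\[
F_t(Q_n)F_t(Q_{n-1})\geq\big((q_ne_{n-1})^{p/2}+(q_{n-1}e_n)^{p/2}\big)^{2/p}=\phi(w_n).
\]
For $p=\infty$ the same lower bound holds with $\phi(w)=w$. By Lemma \ref{lower},
\begin{equation}\label{phi}
\delta_p(\alpha)\geq\Delta_p\limsup_{n\to\infty}\min\{1,\phi(w_n)\}.
\end{equation}
If $p\leq2$ then $\phi\geq1$, so $\delta_p(\alpha)\geq\Delta_p$. This value is attained, by Theorem \ref{well}.

Let $p>2$. We need the classical bound (see \cite{Sz,DS})
\begin{equation}\label{szek}
\limsup_{n\to\infty}w_n\geq w^*,\qquad\text{where } w^*=(1+\beta^2)^{-1}=\tfrac1{10}(5+\sqrt5).
\end{equation}
To prove it, note that $u_n,v_n\to\beta$ if $b_n=1$ for all large $n$. Otherwise $b=b_{n+1}\geq2$ for infinitely many $n$, and then
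\[
(u_nv_n)(u_{n+1}v_{n+1})=\frac{u_{n+1}}{b+u_{n+1}}\cdot\frac{v_n}{b+v_n}\leq\frac19.
\]
So one of the two factors on the left is at most $\frac13<\beta^2$, and (\ref{szek}) follows.

Now $\phi$ is increasing on $[\frac12,1]$ with $\phi(1)=1$. By (\ref{phi}) and (\ref{szek}),
\[
\delta_p(\alpha)\geq\Delta_p\,\phi(w^*)=\Delta_p\,w^*(1+\beta^p)^{2/p}.
\]
For $\alpha=\beta$ we have $u_n,v_n\to\beta$, and Lemma \ref{upper} gives the reverse inequality.\qed

\section{Concluding remarks}

Positivity cannot be dropped from Lemma \ref{positive}. For the sup-norm every $\mat1y01$ is critical. For the norm $(x^2+xy+y^2)^{1/2}$ the identity matrix is critical, and so are the nearby rotations of this form, whose off-diagonal entries have opposite signs. That is the sign pattern produced by regular continued fractions, and it is the reason for using partial numerators $-1$ in (\ref{family}). The number $N$ must depend on $F$, since no irrational admits an improvement for all norms at once (see the introduction of \cite{KR2}).

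Theorems 5--7 of \cite{AD} describe the continued fraction attached to a norm. They are of independent interest, and we have neither used nor reproved them. Finer information about $\delta_F$ is now available for the $p$-norms. Moshchevitin and Shulga \cite{MS} characterized the $\alpha$ with $\delta_p(\alpha)<1$ by patterns of partial quotients, and Shulga \cite{Shu} showed that the values of $\delta_1$ at irrationals fill the interval $[\frac12,1]$.

\appendix
\section{A lemma about norms}

The following observations, which also appear in the appendix of \cite{AD}, were used only in \S\ref{small}.

\begin{lemma}\label{norm}
If $F$ is strongly symmetric, then $F(x,y)\geq\max\{|x|,|y|\}$, and $F_t(x,y)$ is a convex function of $t>0$.
\end{lemma}

\begin{proof}
If $|x'|\leq|x|$ and $|y'|\leq|y|$, then $(x',y')$ lies in the convex hull of the points $(\pm x,\pm y)$, so $F(x',y')\leq F(x,y)$. Taking $(x',y')=(x,0)$ and $(0,y)$ gives the first claim. For the second, $|x|/t$ and $t|y|$ are convex in $t$, while $F$ is convex and nondecreasing in each variable on the first quadrant.
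\end{proof}

\end{document}
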